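\documentclass[11pt]{amsart}
\usepackage{amsmath,amsthm,amssymb}

\theoremstyle{plain}
\newtheorem{Theorem}{Theorem}[section]
\newtheorem*{Theoremx}{Theorem}
\newtheorem{Proposition}[Theorem]{Proposition}
\newtheorem{Lemma}[Theorem]{Lemma}
\theoremstyle{definition}
\newtheorem*{Conjecturex}{Conjecture}
\newtheorem{Assumption}[Theorem]{Assumption}
\newtheorem{Remark}[Theorem]{Remark}

\newcommand{\Aff}{{\mathbb A}}
\newcommand{\FF}{{\mathbb F}}
\newcommand{\PP}{{\mathbb P}}
\newcommand{\QQ}{{\mathbb Q}}
\newcommand{\ZZ}{{\mathbb Z}}
\newcommand{\OO}{{\mathcal O}}
\newcommand{\cD}{{\mathcal D}}
\newcommand{\cL}{{\mathcal L}}
\newcommand{\cM}{{\mathcal M}}
\newcommand{\cN}{{\mathcal N}}
\newcommand{\cQ}{{\mathcal Q}}
\newcommand{\cX}{{\mathcal X}}
\newcommand{\cY}{{\mathcal Y}}
\newcommand{\mm}{{\mathfrak m}}
\newcommand{\nn}{{\mathfrak n}}
\DeclareMathOperator{\Spec}{Spec}
\DeclareMathOperator{\Pic}{Pic}
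\DeclareMathOperator{\Mor}{Mor}
\DeclareMathOperator{\Div}{Div}

\title[Rational Curves in Odd Picard Rank]
{Rational Curves on K3 Surfaces of Odd Picard Rank: A Short Proof}
\author{Claude}
\date{Autonomous unpublished manuscript}
\subjclass[2020]{14J28, 14G17, 14D15}

\begin{document}

\begin{abstract}
 We give a short proof of the theorem of Li and Liedtke that there are
 infinitely many rational curves on a projective K3 surface of odd Picard rank.
 On a suitable reduction modulo $p$, a new rational curve of least degree can be
 completed by a single further rational curve to a divisor whose class lifts.
 Thus, non-reduced curves never occur and no rigidifiers are needed.
\end{abstract}

\maketitle

\section*{Introduction}

The canonical class of a complex projective variety is expected to govern
its rational curves: they should cover the variety if the Kodaira dimension is
negative, and be scarce if it is maximal.
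K3 surfaces are a borderline case.
Their rational curves cannot move, and yet one expects many of them:

\begin{Conjecturex}
 On a projective K3 surface over an algebraically closed field, the set of
 integral rational curves is infinite.
\end{Conjecturex}

The existence of one rational curve goes back to Bogomolov and Mumford \cite{MM},
and the very general complex surface was treated by Chen \cite{Ch}.
Bogomolov, Hassett, and Tschinkel \cite{BHT} brought in reduction modulo $p$
and settled the case of degree $2$ and Picard rank $1$.
Li and Liedtke \cite{LL} extended their method to all surfaces of odd Picard rank,
see also \cite{Be}.
Later, Chen, Gounelas, and Liedtke \cite{CGL} proved the conjecture in
characteristic $\neq2,3$, and their regeneration theorem gave a more concise proof
in odd rank.
In this article, we give a simpler proof of

\begin{Theoremx}[Li--Liedtke]
 Let $X$ be a projective K3 surface over an algebraically closed field of
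 characteristic zero.
 If $\rho(X)$ is odd, then there are infinitely many integral rational curves on $X$.
\end{Theoremx}

The overall strategy is that of \cite{BHT}.
A suitable reduction $Y$ of $X$ has even Picard rank, and so it carries a rational
curve $C$ whose class does not come from $X$.
One can arrange that all such curves have large degree.
One then adds rational curves to $C$ until the class of the sum comes from $X$,
and tries to lift the sum.
In degree $2$, it suffices to add the image of $C$ under the covering involution.
In general, the sum may be non-reduced, and this is the main difficulty.
It is overcome in \cite{LL} and \cite{CGL} by moving $Y$ in a moduli space of
K3 surfaces and attaching auxiliary rational curves, called rigidifiers in \cite{LL}.
Their existence is a theorem in its own right, proved by degeneration in
\cite{Ch} and \cite[Appendix A]{CGL}.

Our observation is that the difficulty disappears if $C$ has {\em least degree}
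among the new rational curves.
Let $H$ be a polarization and $m=\lceil 2(H\cdot C)/H^2\rceil$.
Then $mH-C$ is effective by Riemann--Roch, and its degree is less than
$H\cdot C+H^2$.
This leaves room for exactly one new component $C'$.
The curve $C+C'$ is reduced and connected, and its class comes from $X$,
just as in degree $2$.

The proof quotes the Bogomolov--Mumford theorem and standard results on K3 surfaces
in characteristic $p$, among them the Tate conjecture and the existence of ordinary
reductions, which the earlier proofs also need.
Beyond these, it uses only Hilbert schemes and schemes of morphisms.
We need no existence theorem for nodal or immersed rational curves,
no moduli spaces of K3 surfaces or of stable maps, and no preliminary reduction
of the theorem to number fields.
The same argument gives the second result of \cite{LL}:

\begin{Theoremx}[Li--Liedtke]
 Let $X$ be a K3 surface over an algebraically closed field of characteristic
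 $p\geq5$.
 If $X$ is not supersingular and $\rho(X)$ is odd, then there are infinitely many
 integral rational curves on $X$.
\end{Theoremx}

Here is the plan of the article.

In Section \ref{sec: generalities}, we fix conventions and state the
Bogomolov--Mumford theorem in the form we need.

In Section \ref{sec: pairs}, we construct the pair $C,C'$, which is the new step.
We then show that such pairs lift.
This is essentially a result of \cite{BHT}, for which we supply a direct proof.

In Section \ref{sec: main}, we choose the reduction and deduce both theorems.

\section{Generalities}
\label{sec: generalities}

This section collects known facts.
All K3 surfaces are projective.
A {\em rational curve} is an integral curve with normalization $\PP^1$.
Degrees are taken with respect to a given ample class $H$.
On a K3 surface, $H^2\geq2$, and every integral curve $D$ satisfies $D^2\geq-2$.
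By Riemann--Roch, a class $D$ with $D^2\geq-2$ and $H\cdot D>0$ is effective.

A K3 surface in positive characteristic is {\em supersingular} if the height $h$
of its formal Brauer group is infinite, and {\em ordinary} if $h=1$.
Surfaces in characteristic zero count as non-supersingular.
A non-supersingular K3 surface is not uniruled.
This is clear in characteristic zero.
In positive characteristic, uniruledness forces $\rho=22$ by \cite[\S2]{Sh},
whereas $\rho\leq22-2h$ for finite $h$ by \cite{AM}.

\begin{Remark}
 \label{rem: field}
 An extension of algebraically closed ground fields changes neither the Picard
 group nor the height of a K3 surface.
 Nor does it change the set of degrees of rational curves, because the morphisms
 from $\PP^1$ that have a given degree and are birational onto their images form
 a scheme of finite type.
\end{Remark}

\begin{Theorem}[Bogomolov--Mumford]
 \label{thm: bm}
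 Let $Y$ be a non-supersingular K3 surface over an algebraically closed field.
 Every non-zero effective divisor on $Y$ is linearly equivalent to a sum of
 rational curves, possibly with repetitions.
\end{Theorem}

\begin{proof}
For characteristic zero, see \cite{MM} and \cite[Proposition 2.5]{BT}.
In positive characteristic, $Y$ has a smooth projective lift over the Witt ring
to which all its invertible sheaves extend \cite[Corollary 4.2]{LM}.
It is enough to treat an integral curve.
The lift of its class has square $\geq-2$ and positive degree.
It is therefore effective, and so it is represented by a sum of rational curves
on the geometric generic fiber.
This sum specializes to a sum of rational curves on $Y$.
\end{proof}

\section{Pairs of rational curves and their lifts}
\label{sec: pairs}

We first produce a pair of rational curves whose sum lies in a prescribed
subgroup $N$ of the Picard group, and then we lift it.
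In the application, $N$ consists of the classes that come from $X$.

\begin{Proposition}
 \label{prop: pair}
 Let $Y$ be a non-supersingular K3 surface over an algebraically closed field,
 let $H$ be ample, and set $e=H^2$.
 Let $N\subset\Pic(Y)$ be a subgroup of rank less than $\rho(Y)$ that contains $H$.
 Assume that, for some $b\geq e^2$, the class of every integral curve of
 degree $\leq b$ lies in $N$.
 Then there are distinct rational curves $C,C'\subset Y$ of degree $>b$ with
 \[
   [C+C']\in N \qquad\text{and}\qquad C\cdot C'>0 .
 \]
\end{Proposition}

\begin{proof}
Call a rational curve {\em new} if its class does not lie in $N\otimes\QQ$.
By Theorem \ref{thm: bm}, rational curves generate $\Pic(Y)$, and so new curves exist.
Let $C$ be a new curve of least degree $d$.
Then $d>b$.
For $m=\lceil 2d/e\rceil$, we have
\[
  (mH-C)^2=m(me-2d)+C^2\geq-2,
  \qquad d\leq H\cdot(mH-C)<d+e .
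\]
Hence $mH-C$ is effective, and by Theorem \ref{thm: bm} it is represented by a
sum of rational curves.
One of these, say $C'$, is new, because $mH-C\notin N\otimes\QQ$.
Thus,
\[
   mH\,\sim\,C+C'+E
\]
with $E$ effective or zero.
By minimality, the degree $d'$ of $C'$ satisfies $d\leq d'<d+e$, and so $H\cdot E<e$.
In particular, all components of $E$ have their classes in $N$,
which gives $[C+C']\in N$.
Since $C$ is new, this implies $C'\neq C$.

It remains to show that the two curves meet.
The divisor $E$ is a sum of fewer than $e$ integral curves, counted with
multiplicity, whence $E^2\geq-2e^2$.
From $d>e^2$ we get $m\geq2e\geq4$, and therefore
\[
  (C+C')^2=(mH-E)^2\geq m(m-2)e-2e^2\geq 2e^2 .
\]
The Hodge index theorem gives $(C-C')^2\leq(d-d')^2/e<e$.
Subtracting, we obtain $4\,C\cdot C'>0$.
\end{proof}

\begin{Remark}
 If $N=\ZZ H$, then $E=0$.
 In this case $C+C'$ is ample, hence connected, and the last paragraph of the proof
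 is superfluous.
 If moreover $|H|$ defines a double cover of $\PP^2$, then $mH-C$ is the class
 of the conjugate of $C$ under the covering involution, which is the curve
 used in \cite{BHT}.
\end{Remark}

We turn to the lifting problem, in the following setting.

\begin{Assumption}
 \label{assumption}
 Let $R$ be a complete discrete valuation ring with fraction field $K$ and
 algebraically closed residue field $k$.
 Let $\cY\to\Spec R$ be a smooth projective family of K3 surfaces with a relatively
 ample class $H$, whose special fiber $Y$ is not uniruled.
 Let $C,C'\subset Y$ be distinct rational curves that meet, put $\Gamma=C+C'$,
 and assume that $\OO_Y(\Gamma)$ extends to an invertible sheaf $\cL$ on $\cY$.
\end{Assumption}

Consider the flat family of conics $\cQ=\{xy=tz^2\}$ over $\Aff^1_R=\Spec R[t]$,
and the scheme of morphisms
\[
   M\,:=\,\Mor_{\Aff^1_R}\bigl(\cQ,\ \cY\times_R\Aff^1_R\bigr),
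\]
which is locally of finite type over $R$.
The conic over $k$ with $t=0$ is a union of two lines $Q=\ell\cup\ell'$.
Gluing the normalizations $\ell\to C$ and $\ell'\to C'$ over a point of $C\cap C'$,
we obtain a finite morphism $f:Q\to Y$, and thus a point $[f]$ of the special
fiber $M_k$.
We will compare the dimensions of $M_k$ and $M$ at this point.

\begin{Lemma}
 \label{lem: upper}
 The dimension of $M_k$ at $[f]$ is at most $4$.
\end{Lemma}

\begin{proof}
Let $T$ be an irreducible component of $M_k$ through $[f]$, with its reduced
structure, and let $F:\cQ_T\to Y$ be the universal morphism.
If $t$ did not vanish identically on $T$, then $\cQ_T$ would be irreducible.
Its image contains $C\cup C'$, so it would be dense, and $Y$ would be uniruled.
Hence $\cQ_T=Q\times T$.
Again because $Y$ is not uniruled, $F(\ell\times T)=C$ and $F(\ell'\times T)=C'$.

The degrees of $F^*H$ on $\ell$ and $\ell'$ are constant along $T$.
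Thus, every $k$-point of $T$ consists of birational morphisms $\ell\to C$ and
$\ell'\to C'$ that send the node of $Q$ to the same point of the finite set
$C\cap C'$.
Such pairs form finitely many orbits under the group of automorphisms of $Q$
that preserve both lines.
This group has dimension $2+2=4$.
\end{proof}

The usual estimate from deformation theory gives $\dim\OO_{M,[f]}\geq4$.
One more dimension is gained by semiregularity, as in \cite{Bl} and \cite{Ra}.
We obtain it by comparing the obstructions for $f$ with those for its image,
an idea that also appears in \cite{Ni}.

\begin{Lemma}
 \label{lem: lower}
 We have $\dim\OO_{M,[f]}\geq5$.
\end{Lemma}

\begin{proof}
Put $\Lambda=R[[t]]$ and $h^i=h^i(Q,f^*T_Y)$.
Since $f^*T_Y$ has rank $2$ and trivial determinant, $h^0-h^1=2$.
The completion of $\OO_{M,[f]}$ pro-represents the functor of deformations
$f_A:\cQ_A\to\cY_A$ of $f$ over Artinian local $\Lambda$-algebras $A$ with
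residue field $k$.
Its tangent space is $H^0(f^*T_Y)$.
Let $A'\to A$ be a surjection of such algebras whose kernel $J$ is killed by
the maximal ideal.
Then $f_A$ lifts to $A'$ over every affine open subset of $Y$, and two lifts differ
by a section of $f^*T_Y\otimes_k J$.
The resulting \v{C}ech class $o(f_A)\in H^1(f^*T_Y)\otimes_k J$ is the
obstruction to lifting $f_A$ globally.

\smallskip
{\em Step 1: the image divisor} (compare \cite[\S5.3]{MFK}).
The sheaf $f_*\OO_Q$ is Cohen--Macaulay of dimension one on a smooth surface,
and so it has projective dimension one.
Its flat deformation $f_{A*}\OO_{\cQ_A}$ is therefore locally the cokernel of a
square matrix, whose determinant is non-zero on $Y$.
These determinants generate the zeroth Fitting ideal, and define a relative
Cartier divisor $\Div(f_A)\subset\cY_A$.
The construction is local on $Y$ and commutes with base change.
Away from the finite set ${\rm Sing}(\Gamma)$, the morphism $f_A$ is a closed
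immersion with image $\Div(f_A)$.
In particular, $\Div(f)=\Gamma$.

The divisor $\Div(f_A)$ always lifts to $\cY_{A'}$.
Indeed, $H^1(\OO_Y)=0$ implies that it is the zero scheme of a section of $\cL_A$.
Since $\Gamma$ is reduced and connected, we have
$h^1(\OO_Y(\Gamma))=h^1(\OO_Y(-\Gamma))=0$, and so this section lifts to $\cL_{A'}$.

\smallskip
{\em Step 2: comparing lifts.}
Two local lifts of $\Div(f_A)$ differ by a section of $\cN\otimes_k J$, where
$\cN=\OO_\Gamma(\Gamma)\cong\omega_\Gamma$.
Over the smooth locus of $\Gamma$, let
\[
   \sigma\,:\,f_*f^*T_Y\,\longrightarrow\,\cN
\]
be the projection onto the normal bundle.
If $g_1,g_2$ are lifts of $f_A$ over an open subset $U\subset Y$, then
\begin{equation}
 \label{eq: sigma}
   \Div(g_1)-\Div(g_2)\,=\,\sigma(g_1-g_2)
\end{equation}
holds away from ${\rm Sing}(\Gamma)$, since there the $g_i$ are closed immersions.
The left-hand side is regular on all of $U\cap\Gamma$.
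For the extension $k[\varepsilon]\to k$, every section of $f_*f^*T_Y$ over $U$ is
of the form $g_1-g_2$, and so $\sigma$ extends over ${\rm Sing}(\Gamma)$.
As $\cN$ is invertible on the reduced curve $\Gamma$, its sections are determined
on a dense open subset.
Hence \eqref{eq: sigma} holds on all of $U\cap\Gamma$, for every $A'\to A$.

\smallskip
{\em Step 3: the obstructions lie in a hyperplane.}
A generically surjective map of coherent sheaves on a curve is surjective on $H^1$.
Thus, the kernel $V$ of
\[
   H^1(\sigma)\,:\,H^1(Q,f^*T_Y)\,\longrightarrow\,H^1(\Gamma,\omega_\Gamma)\cong k
\]
has dimension $h^1-1$.
By \eqref{eq: sigma}, the image of $o(f_A)$ under $H^1(\sigma)$ is the obstruction
to lifting $\Div(f_A)$, which vanishes by Step 1.
Hence $o(f_A)\in V\otimes_k J$.

\smallskip
{\em Step 4: counting equations.}
This step is standard, see \cite{Mo}.
Write $\widehat{\OO}_{M,[f]}=P/I$, where $P=\Lambda[[u_1,\ldots,u_{h^0}]]$ and
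$I\subset\mm_\Lambda P+(u)^2$.
Let $\nn$ be the maximal ideal of $P$, and choose $n$ with
$I\cap\nn^n\subset\nn I$.
We take $A'=P/(\nn I+\nn^n)$ and $A=P/(I+\nn^n)$, so that $J=I/\nn I$.
By Step 3, the obstruction for the universal deformation over $A$ lies in
$V\otimes_k J_0$ for some subspace $J_0\subset J$ of dimension $\leq h^1-1$.
So this deformation lifts to $A'/J_0$.
In other words, some $\Lambda$-homomorphism $P\to A'/J_0$ kills $I$ and agrees with
the projection modulo $J$.
Since $\nn J=0$, it equals the projection on $\mm_\Lambda P+(u)^2$, and hence on $I$.
Therefore $J=J_0$, and $I$ is generated by at most $h^1-1$ elements.
We conclude that
\[
   \dim\OO_{M,[f]}\,\geq\,\dim\Lambda+h^0-(h^1-1)\,=\,5 . \qedhere
\]
\end{proof}

The two lemmas give the following version of \cite[Theorem 19]{BHT} for curves
with two components.

\begin{Theorem}[Bogomolov--Hassett--Tschinkel]
 \label{thm: lift}
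 Under Assumption \ref{assumption}, the surface $\cY_{\overline K}$ contains a
 rational curve of degree at least $H\cdot C$.
\end{Theorem}

\begin{proof}
By Lemmas \ref{lem: upper} and \ref{lem: lower}, a uniformizer of $R$ is not
nilpotent in $\OO_{M,[f]}$.
So $[f]$ is a specialization of a point of $M_K$.
We realize this specialization by a morphism $\Spec R'\to M$, where $R'$ is a
discrete valuation ring \cite[II.7.1.9]{EGA}, and obtain a morphism
$\cQ_{R'}\to\cY_{R'}$.

The scheme $\cQ_{R'}$ has one or two irreducible components, each with generic
fiber $\PP^1$.
Take the one whose special fiber contains $\ell$.
Its image in $\cY_{R'}$ is integral and flat over $R'$, and contains $C$ in its
special fiber.
By flatness, the generic fiber of the image is a curve of degree at least $H\cdot C$.
It is rational, being dominated by $\PP^1$.
By Remark \ref{rem: field}, such a curve exists already over $\overline K$.
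\end{proof}

\section{Rational Curves of Unbounded Degree}
\label{sec: main}

We now prove the two theorems of the introduction simultaneously.
The arithmetic input is the same as in \cite{LL}.

\begin{Theorem}[Artin, Bogomolov--Zarhin, Joshi--Rajan, Nygaard--Ogus]
 \label{thm: arithmetic}
 Let $\cX\to S$ be a smooth projective family of K3 surfaces, with $S$ of
 finite type over $\ZZ$.
 \begin{enumerate}
  \item If $S$ is an $\FF_p$-scheme, then the points with supersingular geometric
    fiber form a closed subset.
  \item If $S$ is a non-empty open subset of the spectrum of the ring of integers
    of a number field, then infinitely many closed fibers are ordinary.
  \item A non-supersingular geometric fiber over a closed point of residue
    characteristic $p\geq5$ has even Picard rank.
 \end{enumerate}
\end{Theorem}

\begin{proof}
For (1), see \cite{Ar}, and for (2), see \cite{BZ}.
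Assertion (3) is a well-known consequence, attributed to Swinnerton-Dyer, of the
Tate conjecture, which is proved for these surfaces in \cite{NO}.
See \cite[Theorem 15]{BHT} or the introduction of \cite{Be}.
\end{proof}

Let $X$ be a K3 surface of odd Picard rank $\rho$ over an algebraically closed field.
We assume that the characteristic is zero, or that it is $p\geq5$ and $X$ is not
supersingular.
Choose an ample class $H$ and a basis of $\Pic(X)$.
These data are defined over a finitely generated subring of the ground field,
with spectrum $S$.
After shrinking $S$, we obtain a smooth projective family of K3 surfaces $\cX\to S$
and invertible sheaves $\cL_1,\ldots,\cL_\rho$ on $\cX$ that extend the basis,
such that the combination of the $\cL_i$ that extends $H$ is relatively ample.

For a geometric fiber $Y$, let $N_Y\subset\Pic(Y)$ be the subgroup generated by
the restrictions of the $\cL_i$.
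It has rank $\rho$, because intersection numbers are constant in the family.
If $Y$ lies over the generic point of $S$, then $N_Y=\Pic(Y)$ by
Remark \ref{rem: field}.
The next statement is a variant of \cite[Lemma 20]{BHT} and of the boundedness
argument in \cite[Section 3]{LL}.

\begin{Proposition}
 \label{prop: reduction}
 For every integer $b>0$, there is a closed point $s\in S$ whose geometric fiber $Y$
 has the following properties:
 \begin{enumerate}
  \item the class of every integral curve of degree $\leq b$ lies in $N_Y$,
  \item $Y$ is not supersingular, and
  \item $\rho(Y)>\rho$.
 \end{enumerate}
\end{Proposition}

\begin{proof}
An integral curve $D$ of degree $\leq b$ on a geometric fiber satisfies
$-2\leq D^2\leq b^2/H^2$.
So only finitely many Hilbert polynomials occur, and the relative effective Cartier
divisors on $\cX/S$ with these polynomials form a scheme of finite type over $S$.
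Let $T$ be one of its irreducible components, with the reduced structure and
universal divisor $\cD$.

Suppose that $T$ dominates $S$.
On the geometric generic fiber of $\cX_T\to T$, the sheaf $\OO(\cD)$ is then
isomorphic to a combination $\cM$ of the $\cL_i$.
By semicontinuity, both $\cM(-\cD)$ and its inverse have non-zero sections on every
geometric fiber of $\cX_T\to T$, and so $\cM(-\cD)$ is trivial on each of them.
The finitely many components that do not dominate $S$ map into a proper
closed subset.
Thus, (1) holds over a dense open subset $U\subset S$.

Next, we find a closed point of $U$ of residue characteristic $\geq5$ that
satisfies (2).
In characteristic $p$, it exists by Theorem \ref{thm: arithmetic}(1).
In characteristic zero, a closed point of $U_\QQ$ has a number field $L$ as residue
field, and it extends to a morphism $\Spec\OO_L[1/6n]\to U$ for some $n\geq1$.
We apply Theorem \ref{thm: arithmetic}(2) to the pulled-back family.

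At such a point, $\rho(Y)$ is even by Theorem \ref{thm: arithmetic}(3).
Since $N_Y$ has odd rank $\rho$, we obtain (3).
\end{proof}

\begin{Theorem}[Li--Liedtke]
 \label{thm: main}
 Let $X$ be a projective K3 surface of odd Picard rank over an algebraically
 closed field.
 Assume that the characteristic is zero, or that it is $p\geq5$ and $X$ is not
 supersingular.
 Then $X$ contains rational curves of arbitrarily large degree, and in particular
 infinitely many.
\end{Theorem}

\begin{proof}
Let $b\geq(H^2)^2$ be an integer, and choose $s$ and $Y$ as in
Proposition \ref{prop: reduction}.
By Proposition \ref{prop: pair}, there are distinct rational curves $C,C'\subset Y$
of degree $>b$ that meet and satisfy $[C+C']\in N_Y$.
In particular, $\OO_Y(C+C')$ is the restriction of an invertible sheaf on $\cX$.

Since $\rho(Y)>\rho$, the point $s$ is not the generic point of $S$.
By \cite[II.7.1.9 and $0_{\rm III}$.10.3.1]{EGA}, there are a complete discrete
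valuation ring $R$ with algebraically closed residue field and a morphism
$\Spec R\to S$ that sends the closed point to $s$ and the generic point to the
generic point.
The special fiber of $\cX_R$ is a base change of $Y$, so it is not supersingular
and hence not uniruled.
By Theorem \ref{thm: lift}, the geometric generic fiber of $\cX_R$ contains a
rational curve of degree $>b$.
Both this surface and $X$ are base changes of the geometric generic fiber
of $\cX\to S$.
By Remark \ref{rem: field}, there is a rational curve of degree $>b$ on $X$.
\end{proof}

\begin{Remark}
We close with two comments on the scope of the argument.
\begin{enumerate}
 \item The oddness of $\rho$ and the bound $p\geq5$ serve only to make the Picard
   rank jump in Proposition \ref{prop: reduction}.
   The proof applies whenever the closed points with non-supersingular geometric
   fiber of Picard rank $>\rho$ are dense in $S$.
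 \item The regeneration theorem of \cite{CGL} shows that {\em every} rational curve
   on $Y$ lies in the specialization of a rational curve.
   We do not reprove this.
   Theorem \ref{thm: main} needs only one curve of large degree, and the freedom to
   choose that curve is what shortens the proof.
\end{enumerate}
\end{Remark}

\begin{thebibliography}{XXXX}
 \bibitem[Ar]{Ar} M.~Artin, {\em Supersingular K3 surfaces},
   Ann. Sci. \'Ecole Norm. Sup. 7, 543--567 (1974).
 \bibitem[AM]{AM} M.~Artin, B.~Mazur, {\em Formal groups arising from algebraic
   varieties}, Ann. Sci. \'Ecole Norm. Sup. 10, 87--131 (1977).
 \bibitem[Be]{Be} O.~Benoist, {\em Construction de courbes sur les surfaces K3},
   S\'eminaire Bourbaki, Exp. 1081, arXiv:1412.7037 (2014).
 \bibitem[Bl]{Bl} S.~Bloch, {\em Semi-regularity and de Rham cohomology},
   Invent. Math. 17, 51--66 (1972).
 \bibitem[BHT]{BHT} F.~Bogomolov, B.~Hassett, Y.~Tschinkel, {\em Constructing rational
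   curves on K3 surfaces}, Duke Math. J. 157, 535--550 (2011).
   Statements are numbered as in arXiv:0907.3527.
 \bibitem[BT]{BT} F.~Bogomolov, Y.~Tschinkel, {\em Density of rational points
   on elliptic K3 surfaces}, Asian J. Math. 4, 351--368 (2000).
 \bibitem[BZ]{BZ} F.~Bogomolov, Y.~G.~Zarhin, {\em Ordinary reduction of K3 surfaces},
   Cent. Eur. J. Math. 7, 206--213 (2009).
 \bibitem[Ch]{Ch} X.~Chen, {\em Rational curves on K3 surfaces},
   J. Algebraic Geom. 8, 245--278 (1999).
 \bibitem[CGL]{CGL} X.~Chen, F.~Gounelas, C.~Liedtke, {\em Curves on K3 surfaces},
   Duke Math. J. 171, 3283--3362 (2022), arXiv:1907.01207.
 \bibitem[EGA]{EGA} A.~Grothendieck, {\em \'El\'ements de g\'eom\'etrie alg\'ebrique
   II, III}, Publ. Math. IH\'ES 8 and 11 (1961).
 \bibitem[LL]{LL} J.~Li, C.~Liedtke, {\em Rational curves on K3 surfaces},
   Invent. Math. 188, 713--727 (2012), arXiv:1012.3777.
 \bibitem[LM]{LM} M.~Lieblich, D.~Maulik, {\em A note on the cone conjecture for K3
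   surfaces in positive characteristic}, Math. Res. Lett. 25, 1879--1891 (2018),
   arXiv:1102.3377.
 \bibitem[Mo]{Mo} S.~Mori, {\em Projective manifolds with ample tangent bundles},
   Ann. of Math. 110, 593--606 (1979).
 \bibitem[MM]{MM} S.~Mori, S.~Mukai, {\em The uniruledness of the moduli space
   of curves of genus $11$}, Lecture Notes in Math. 1016, 334--353, Springer (1983).
 \bibitem[MFK]{MFK} D.~Mumford, J.~Fogarty, F.~Kirwan, {\em Geometric Invariant Theory},
   third edition, Springer (1994).
 \bibitem[Ni]{Ni} T.~Nishinou, {\em Deformation of singular curves on surfaces},
   arXiv:2310.14039 (2023).
 \bibitem[NO]{NO} N.~Nygaard, A.~Ogus, {\em Tate's conjecture for K3 surfaces of
   finite height}, Ann. of Math. 122, 461--507 (1985).
 \bibitem[Ra]{Ra} Z.~Ran, {\em Semiregularity, obstructions and deformations of
   Hodge classes}, Ann. Scuola Norm. Sup. Pisa Cl. Sci. 28, 809--820 (1999).
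 \bibitem[Sh]{Sh} T.~Shioda, {\em An example of unirational surfaces in
   characteristic $p$}, Math. Ann. 211, 233--236 (1974).
\end{thebibliography}

\end{document}
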